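\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Db}{\mathbf{D}^b_{\mathrm{coh}}}
\newcommand{\sm}{\smallsetminus}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

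\title{Rational homology manifolds and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived category of a projective variety determines neither whether it is a rational homology manifold, nor whether it has quotient singularities. We also find the dimension in which the first failure begins: among varieties with $m$-rational singularities, the rational homology manifold condition is a derived invariant exactly up to dimension $2m+3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the extent to which the derived category of a singular variety remembers its local topology. Varieties are integral and defined over $\C$. Two projective varieties $X$ and $Y$ are \emph{Fourier--Mukai partners} if there is a $\C$-linear exact equivalence $\Db(X)\simeq\Db(Y)$.

Several local properties are known to pass from a variety to its partners. This is classical for smoothness, and was proved for the Cohen--Macaulay and Gorenstein properties by Hern\'andez Ruip\'erez, L\'opez Mart\'in and Sancho de Salas \cite{HLS}. The analogue of smoothness in rational topology is the condition of being a \emph{rational homology manifold} (RHM): the link of every point has the rational homology of a sphere. Varieties with quotient singularities are the basic examples. We address the following question:

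\smallskip
\noindent
\emph{Is a Fourier--Mukai partner of a rational homology manifold again a rational homology manifold?}

\smallskip
Recent work suggests a positive answer. Konovalov \cite{Kon} showed that the purity of singular cohomology is a derived invariant, and that so is a numerical measure of the failure of Poincar\'e duality. Park and Popa \cite[Theorem 10.1]{PP} showed that global information of this kind detects the RHM condition, provided that it holds away from finitely many points. However, in the theorem of \cite{Kon} on the Hodge numbers of fourfolds the RHM condition is imposed on both partners, and to our knowledge the question has remained open. We show that the answer is negative, even for very mild singularities.

\begin{intro-theorem}\label{thm:A}
For every $n\ge 4$ there exist Fourier--Mukai partners $X$ and $Y$ of dimension $n$, with canonical hypersurface singularities, such that:

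\noindent
(i) every singular germ of $X$ is isomorphic to $(\C^2/\pm1)\times\C^{n-2}$;

\noindent
(ii) some germ of $Y$ is isomorphic to the product of a threefold node with $\C^{n-3}$.

In particular, $X$ is a rational homology manifold and $Y$ is not.
\end{intro-theorem}

\noindent
{\bf The range of invariance.}
One may try to restore invariance by restricting the singularities of both partners. A natural scale is given by the $m$-rational singularities of \cite{FL,SVV}, where $m=0$ corresponds to rational singularities. Each step on this scale gains exactly two dimensions.

\begin{intro-theorem}\label{thm:B}
Consider the assertion that for any Fourier--Mukai partners $X$ and $Y$ of dimension $n$, both in a given class, $X$ is an RHM if and only if $Y$ is.

\noindent
(i) For the class of all projective varieties, it holds if and only if $n\le 1$.

\noindent
(ii) For normal varieties, it holds if and only if $n\le 2$.

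\noindent
(iii) For varieties with $m$-rational singularities, $m\ge0$, it holds if and only if $n\le 2m+3$.
\end{intro-theorem}

The positive half is a short deduction from the two papers cited above. The bound $2m+3$ comes from the theorem of Park and Popa that a variety with $m$-rational singularities is an RHM in codimension $2m+2$, proved by applying Hodge symmetry to their RHM-defect object. Our main contribution is the negative half.

The same examples settle the question for several related properties. Among them are the conditions $D_k$ of \cite{PP}, which are the Hodge-theoretic approximations of the RHM condition; see Section \ref{scn:RHM}.

\begin{intro-corollary}\label{cor:C}
None of the following properties is a derived invariant of normal projective varieties: having quotient singularities; being locally analytically $\Q$-factorial; having pre-$k$-rational singularities, for a given $k\ge1$; satisfying $D_k$, for a given $k\ge0$.
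\end{intro-corollary}

\noindent
{\bf Minimal models.}
Flops of Gorenstein terminal threefolds preserve both the analytic singularities, by Koll\'ar \cite{Kollar}, and the derived category, by Chen \cite{Chen} and Van den Bergh \cite{VdB}. In dimension four, a flop can preserve the derived category and still change the rational homology of the links.

\begin{intro-theorem}\label{thm:D}
There exist Fourier--Mukai partners $X$ and $Y$ of dimension $4$, isomorphic in codimension one, with terminal hypersurface singularities and trivial canonical bundle, such that $X$ is an RHM and $Y$ is not.
\end{intro-theorem}

All our equivalences are obtained by base change from the standard flop of Bondal and Orlov \cite{BO}. This mechanism is well known; see \cite{Chen,VdB,Kuz}. The new point is that the base change can be chosen so that the two sides have different local topology. The two sides always have the same global Hodge structures (Remark \ref{rmk:MHS}), so we do not answer the question in \cite{Kon} on the derived invariance of mixed Hodge numbers.

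\smallskip
\noindent
{\bf Example: two quadric fibrations.}
In dimension four, both varieties in Theorem \ref{thm:A} are given by the equation
$$x_0\,(uy_0+x_1y_1^2)+v^2=0.$$
For $X$, we read it as a family of quadrics in the variables $[x_0:x_1:u:v:t]$, parametrized by $[y_0:y_1]\in\PP^1$. Every member has rank $3$, so $X$ has transversal $A_1$ singularities along a smooth surface. For $Y$, we read it as a family of quadrics in $[y_0:y_1:u:v:t]$, parametrized by $[x_0:x_1]\in\PP^1$. The general member now has rank $4$, and the vertices trace out a curve of threefold nodes.

\section{Preliminaries}

\subsection{Rational homology manifolds and higher singularities}\label{scn:RHM}
Let $X$ be a variety of dimension $n$. The \emph{RHM-defect object} $\K_X^\bullet$ of \cite{PP} is defined by the triangle
\begin{equation}\label{eqn:triangle}
\K_X^\bullet\longrightarrow\Q_X^H[n]\longrightarrow\IC_X^H\xrightarrow{+1}
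\end{equation}
in the derived category of mixed Hodge modules. Its cohomology modules vanish in positive degrees. We denote its support by $\Sigma_X$. By \cite{BM}, the complement of $\Sigma_X$ is the largest open subset of $X$ which is an RHM.

One says that $X$ satisfies \emph{condition $D_m$} if $\mathrm{gr}^F_{-p}\mathrm{DR}(\K_X^\bullet)=0$ for $p\le m$. An RHM satisfies all of these conditions. Condition $D_m$ holds if $X$ is normal with pre-$m$-rational singularities \cite[Proposition 9.4]{PSV}, and in particular if it has $m$-rational singularities.

\begin{thm}[{\cite[Corollary 7.5]{PP}}]\label{thm:PP}
If $X$ satisfies $D_m$, then $\Sigma_X$ has codimension at least $2m+3$.
\end{thm}

A hypersurface $\{F=0\}$ in a smooth variety has $m$-rational singularities if and only if its minimal exponent satisfies $\widetilde\alpha(F)>m+1$; see \cite[Appendix]{FL} and \cite{MP}. We will also use that $\min\{\widetilde\alpha(F),1\}$ is the log canonical threshold of $F$, and that adding the square of a new variable to $F$ increases $\widetilde\alpha$ by $1/2$; see \cite{Saito}.

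The following elementary criterion will be our way of recognizing RHMs.

\begin{lem}\label{lem:odd}
Let $F$ be a holomorphic germ at $0\in\C^n$, weighted homogeneous of odd degree $d$ for some integer weights $a_1,\dots,a_n$, which are allowed to be zero. Then the link of $\{v^2=F\}\subset\C^{n+1}$ at the origin has the rational cohomology of $S^{2n-1}$.
\end{lem}

\begin{proof}
Let $U\subset\C^n$ be a small ball centered at $0$, and let $V$ be its preimage in the hypersurface. The unit circle acts on $V\sm\{0\}$ by
$$\lambda\cdot(z,v)=(\lambda^{2a_1}z_1,\dots,\lambda^{2a_n}z_n,\lambda^dv).$$
Since $d$ is odd, $\lambda=-1$ acts as the covering involution. This involution is therefore homotopic to the identity, and
$$H^\bullet(V\sm\{0\},\Q)=H^\bullet(V\sm\{0\},\Q)^{\pm1}=H^\bullet(U\sm\{0\},\Q).\qedhere$$
\end{proof}

For instance, the Lemma applies to $v^2=\xi_1\eta_1+\dots+\xi_j\eta_j$. Thus an ordinary double point of even dimension is an RHM, and so is its product with a smooth germ. An ordinary double point of odd dimension $e$ is not, since its link has the rational cohomology of $S^{e-1}\times S^e$. Neither is its product with a smooth germ, by the K\"unneth formula for local cohomology.

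\subsection{Base change of the standard flop}\label{scn:flop}
Fix $r\ge1$. We use homogeneous coordinates $w=(w_{ij})_{0\le i,j\le1}$ and $z=(z_1,\dots,z_r)$ on $\PP^{r+3}$, and set
$$W=\{\det w=0\}\subset\PP^{r+3},\qquad \Lambda=\{w=0\}\subset W.$$
The quadric $W$ is normal of dimension $r+2$, with singular locus $\Lambda$. It has two small resolutions $\pi\colon M\to W$ and $\pi'\colon M'\to W$, where
\begin{align*}
M&=\{([w:z],[y])\in W\times\PP^1\mid \text{the rows of $w$ are multiples of }y=(y_0,y_1)\},\\
M'&=\{([w:z],[x])\in W\times\PP^1\mid \text{the columns of $w$ are multiples of }x=(x_0,x_1)\}.
\end{align*}
On both we write
$$w_{ij}=x_iy_j.$$
Thus $M$ is a $\PP^{r+1}$-bundle over the $y$-line with fiber coordinates $[x_0:x_1:z]$, and $M'$ is a $\PP^{r+1}$-bundle over the $x$-line with fiber coordinates $[y_0:y_1:z]$. The two exceptional loci are isomorphic to $\Lambda\times\PP^1$, and have codimension $2$.

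\begin{prop}\label{prop:flop}
Let $Z$ be a projective scheme and $g\colon Z\to W$ a morphism. Assume that over some neighborhood of $\Lambda$ the map $g$ is either flat, or the inclusion of an effective Cartier divisor. Set
$$X=Z\times_WM\qquad\text{and}\qquad Y=Z\times_WM'.$$
Then $\Db(X)\simeq\Db(Y)$.
\end{prop}

\begin{proof}
We use the following result of Van den Bergh \cite[Sections 3.2 and 3.3]{VdB}. Let $f\colon X\to Z$ be a projective morphism with fibers of dimension at most $1$ and $Rf_*\O_X=\O_Z$. Let $L$ be an $f$-ample and $f$-generated line bundle with $R^1f_*L^{-1}=0$. If $T$ is a vector bundle which is isomorphic locally over $Z$ to $\O_X\oplus L$, or else to its dual, then $Rf_*R\mathcal{H}om(T,-)$ is an equivalence between $\Db(X)$ and the bounded derived category of coherent right $f_*\End(T)$-modules.

Let $L$ and $L'$ be the pullbacks of $\O_{\PP^1}(1)$ to $M$ and $M'$. Over $W\sm\Lambda$ we have $L\otimes L'\simeq\O_W(1)$, so the bundles
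$$T=\O_M\oplus L\qquad\text{and}\qquad T'=\O_{M'}\oplus\big(L'^{-1}\otimes\pi'^*\O_W(1)\big)$$
agree there. As the exceptional loci have codimension $2$, this gives an isomorphism of algebras
$$\A:=\pi_*\End(T)\simeq\pi'_*\End(T').$$
Since $M$ is closed in $W\times\PP^1$, the sheaf $R^1\pi_*L^j$ is a quotient of $\O_W\otimes H^1(\PP^1,\O(j))$, and so vanishes for $j\ge-1$. Hence $R\pi_*\O_M=\O_W$ and $R\pi_*\End(T)=\A$. The same holds for $M'$.

The map $g$ is Tor-independent of $\pi$ and of $\pi'$. Away from $\Lambda$ this holds because $\pi$ and $\pi'$ are isomorphisms. Near $\Lambda$ it holds by flatness, or because the equation of a Cartier divisor on $W$ remains a nonzerodivisor on $M$ and $M'$. Denote by $f$ and $f'$ the projections of $X$ and $Y$ to $Z$. By base change, $Rf_*\O_X=\O_Z=Rf'_*\O_Y$ and
$$Rf_*\End(T|_X)\simeq Lg^*\A\simeq Rf'_*\End(T'|_Y).$$
The outer terms live in nonnegative degrees and the middle one in nonpositive degrees, so all three are sheaves. The base change maps respect multiplication, so these sheaves are isomorphic as algebras. The result quoted above now identifies both $\Db(X)$ and $\Db(Y)$ with the derived category of coherent $g^*\A$-modules.
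\end{proof}

\section{Invariance in low dimension}

\subsection{Partners with finite non-RHM locus}
For a projective variety $X$, let $\mathrm{td}_*(X)\in H_\bullet(X,\Q)$ be the Todd class of Baum, Fulton and MacPherson. It is the sum of $[X]$ and a rational combination of classes of proper subvarieties. Consider the map
$$\Theta_X\colon H^\bullet(X,\Q)\longrightarrow H_\bullet(X,\Q),\qquad\alpha\mapsto\alpha\cap\mathrm{td}_*(X).$$

\begin{thm}[{\cite[Section 7]{Kon}}]\label{thm:Kon}
If $X$ and $Y$ are Fourier--Mukai partners, then $\dim\ker\Theta_X=\dim\ker\Theta_Y$.\footnote{Partners are defined in \cite{Kon} using enhanced categories of perfect complexes. By \cite[Proposition 2.1]{Kon} this agrees with our definition.}
\end{thm}

We combine this with a variant of the argument in \cite[Theorem 10.1]{PP}.

\begin{prop}\label{prop:finite}
Let $X$ and $Y$ be Fourier--Mukai partners. If $X$ is an RHM and $\Sigma_Y$ is finite, then $Y$ is an RHM.
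\end{prop}

\begin{proof}
With respect to the grading, $\Theta_X$ is triangular, and its diagonal blocks are the Poincar\'e duality isomorphisms. It is therefore injective, and by Theorem \ref{thm:Kon} so is $\Theta_Y$.

\smallskip
\noindent
\emph{Step 1. The maps $H^k(Y,\Q)\to\IH^k(Y,\Q)$ are injective.}
By Weber's theorem \cite{Weber}, a class $\alpha$ in the kernel has weight at most $k-1$. It thus pulls back to zero on a resolution of any subvariety $V\subset Y$, and the projection formula gives $\alpha\cap[V]=0$. It follows that $\Theta_Y(\alpha)=0$, so $\alpha=0$.

\smallskip
\noindent
\emph{Step 2. These maps are surjective.}
Let $n=\dim Y$, and denote by $b_k$ and $Ib_k$ the dimensions of the source and the target. Since $\Sigma_Y$ is finite, we have $\HH^i(Y,\K^\bullet_Y)=0$ for $i>0$. By \eqref{eqn:triangle}, this gives surjectivity for $k\ge n$. On the other hand, $\Theta_Y$ embeds $\bigoplus_{k>n}H^k(Y,\Q)$ in $\bigoplus_{k<n}H_k(Y,\Q)$. Using Step 1 and duality for intersection cohomology, we obtain
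$$\sum_{k>n}b_k\le\sum_{k<n}b_k\le\sum_{k<n}Ib_k=\sum_{k>n}Ib_k=\sum_{k>n}b_k.$$
Hence $b_k=Ib_k$ for $k<n$ as well.

\smallskip
By \eqref{eqn:triangle}, all the hypercohomology of $\K^\bullet_Y$ vanishes. As its support is finite, $\K_Y^\bullet=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, positive half]
The set $\Sigma_Y$ is finite if $Y$ is a curve or a normal surface. By Theorem \ref{thm:PP}, it is also finite if $Y$ has $m$-rational singularities and dimension at most $2m+3$. We apply Proposition \ref{prop:finite}, and then exchange the roles of $X$ and $Y$.
\end{proof}

\section{Non-invariance I: rational singularities}

\subsection{Quadric fibrations}
The case $m=0$ of the next statement is Theorem \ref{thm:A}, since rational hypersurface singularities are canonical. The general case completes the proof of Theorem \ref{thm:B}(iii).

\begin{thm}\label{thm:quadrics}
Let $m\ge0$ and $n\ge2m+4$. There exist Fourier--Mukai partners $X$ and $Y$ of dimension $n$, with $m$-rational hypersurface singularities, such that:

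\noindent
(i) every singular germ of $X$ is the product of a smooth germ and an ordinary double point of dimension $2m+2$;

\noindent
(ii) some germ of $Y$ is the product of a smooth germ and an ordinary double point of dimension $2m+3$.

In particular, $X$ is an RHM, while $\Sigma_Y$ has codimension $2m+3$.
\end{thm}

\begin{proof}
In Section \ref{scn:flop} take $r=n-1$, and write
$$z=(u,v_0,\dots,v_{2m},t_0,\dots,t_{n-2m-4}).$$
The hypothesis on $n$ says that the coordinate $t_0$ is present. Let $Z\subset W$ be the Cartier divisor defined by the quadric
\begin{equation}\label{eqn:q}
q=uw_{00}+w_{01}w_{11}+v_0^2+\dots+v_{2m}^2.
\end{equation}
By Proposition \ref{prop:flop}, its preimages $X\subset M$ and $Y\subset M'$ have equivalent derived categories. Both are hypersurfaces of dimension $n$, with equation
$$F+v_0^2+\dots+v_{2m}^2=0,\qquad\text{where}\quad F=x_0(uy_0+x_1y_1^2).$$

\smallskip
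\noindent
\emph{Step 1. The singularities of $X$.}
For every $[y]\in\PP^1$, the expression $\ell=y_0u+y_1^2x_1$ is a nonzero linear form in the fiber coordinates $u$ and $x_1$. Locally over $\PP^1$ we can thus complete $x_0,\ell,v_0,\dots,v_{2m}$ to a system of fiber coordinates on $M$. It follows that $X\to\PP^1$ is a Zariski locally trivial bundle, whose fiber is the quadric
$$\{x_0\ell+v_0^2+\dots+v_{2m}^2=0\}\subset\PP^n$$
of rank $2m+3$. Hence $X$ is integral and satisfies (i). Its minimal exponent is $m+3/2$, so its singularities are $m$-rational.

\smallskip
\noindent
\emph{Step 2. The singularities of $Y$.}
The hypersurface $Y$ agrees with $X$ outside the exceptional loci, which have dimension $n-1$. It is therefore integral as well. In the chart $x_0=t_0=1$ of $M'$, its equation is
$$uy_0+x_1y_1^2+v_0^2+\dots+v_{2m}^2=0.$$
Near a point with $x_1\neq0$ and $u=y_0=y_1=v_0=\dots=v_{2m}=0$, we replace the coordinate $y_1$ by $\sqrt{x_1}\,y_1$. The equation becomes a nondegenerate quadratic form in $2m+4$ of the coordinates, which proves (ii).

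To see that $Y$ has $m$-rational singularities, we work over the charts $x_0=1$ and $x_1=1$ of $\PP^1$. We may pass to the punctured affine cones over the fibers, since these form a $\C^*$-bundle over $Y$. In the two charts we have, respectively,
$$F=uy_0+x_1y_1^2\qquad\text{and}\qquad F=x_0\,(uy_0+y_1^2).$$
The first function is obtained from $x_1y_1^2$ by adding two squares. The second is a product of two functions in disjoint sets of variables, each with log canonical threshold $1$. In both cases $\widetilde\alpha(F)\ge1$. Adding the $2m+1$ squares $v_i^2$, we find that the minimal exponent of $Y$ is at least $m+3/2$.

The last assertion follows from Theorem \ref{thm:PP} and the discussion after Lemma \ref{lem:odd}.
\end{proof}

\begin{rmk}[{\bf Global Hodge theory}]\label{rmk:MHS}
Since $\pi$ and $\pi'$ are small, both $\pi_*\Q^H_M$ and $\pi'_*\Q^H_{M'}$ are isomorphic to $\IC^H_W[-r-2]$. By proper base change, any pair as in Proposition \ref{prop:flop} satisfies $H^\bullet(X,\Q)\simeq H^\bullet(Y,\Q)$ as graded mixed Hodge structures. Thus the Hodge--Du Bois diamond of the variety $Y$ above is fully symmetric, although $Y$ is not an RHM. In particular, the finiteness hypothesis in \cite[Theorem 10.1]{PP} is needed even for fourfolds with rational singularities.
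\end{rmk}

\subsection{Calabi--Yau fourfolds}
Terminal examples are obtained by adding terms of higher order to \eqref{eqn:q}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $r=3$ and $z=(u,v,t)$, and let $q=uw_{00}+w_{01}w_{11}+v^2$. Let $Z\subset W$ be the divisor defined by the quintic
$$t^3q+t^2F_3+tF_4+F_5,$$
where $F_j$ is a general form of degree $j$ in $w,u,v$. Its preimages $X\subset M$ and $Y\subset M'$ are derived equivalent by Proposition \ref{prop:flop}.

These quintics span a linear system whose only base point is $o=\{w=u=v=0\}$. By Bertini's theorem, $X$ and $Y$ are smooth away from the curves $\Gamma=\pi^{-1}(o)$ and $\Gamma'=\pi'^{-1}(o)$. They are therefore normal, and they are connected because $Z$ is. As $Z\cap\Lambda$ is a curve, the maps $X\to Z$ and $Y\to Z$ are small. Since $\omega_W\simeq\O_W(-5)$, adjunction shows that $\omega_X$ and $\omega_Y$ are trivial.

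Set $t=1$. Near a point of $\Gamma$, coordinates on $M$ are given by $x_0,x_1,u,v$ and a parameter $s$ on the $y$-line. The equation of $X$ vanishes to order two along $\Gamma$, with quadratic part $x_0(uy_0+x_1y_1^2)+v^2$. This form has constant rank $3$, and its kernel is parametrized by
$$x_0=v=0,\qquad(x_1,u)=\eta\,(-y_0,\,y_1^2).$$
On the kernel we have $(w_{10},w_{11},u)=\eta\,(-y_0^2,-y_0y_1,y_1^2)$, and $w_{00}=w_{01}=0$. Hence $F_3$ restricts to $\eta^3c(y)$, where $c$ is a general binary sextic; in particular $c$ has simple zeros. By the Morse lemma with parameters, the equation of $X$ can be written as
$$\xi_1\xi_2+v^2+\eta^3\big(c(s)+\eta\,e(s,\eta)\big)=0$$
in suitable analytic coordinates, with $e$ holomorphic. The last factor is either a unit, or can replace $s$ as a coordinate. Every germ of $X$ along $\Gamma$ is therefore one of
\begin{equation}\label{eqn:germs}
v^2=\xi_1\xi_2+\eta^3\qquad\text{and}\qquad v^2=\xi_1\xi_2+s\eta^3.
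\end{equation}
Both right hand sides have degree $3$ if we give $(\xi_1,\xi_2,\eta,s)$ the weights $(3,0,1,0)$. By Lemma \ref{lem:odd}, $X$ is an RHM.

The hyperplane sections $s=\eta$ of the germs \eqref{eqn:germs} are isolated compound $A$ singularities, and so are terminal. By inversion of adjunction \cite{EM}, $X$ is terminal. As $X$ and $Y$ are isomorphic in codimension one and have trivial canonical bundles, they have the same exceptional divisorial valuations, with the same discrepancies. Thus $Y$ is terminal too.

Finally, at a point of $\Gamma'$ with $x_0x_1\neq0$, the quadratic part of the equation of $Y$ is nondegenerate in the normal coordinates $y_0,y_1,u,v$. There $Y$ is the product of a threefold node and a smooth curve, so it is not an RHM.
\end{proof}

\section{Non-invariance II: surfaces and threefolds}
In this chapter $r=1$, so that $W\subset\PP^4$ is a quadric cone with vertex $o$. Let $W^\circ\subset W$ be the affine chart $z_1=1$, and let $M^\circ$ and $M'^\circ$ be its preimages in $M$ and $M'$. As before, $\Gamma$ and $\Gamma'$ are the curves over $o$. Polynomials of bidegree $(j,j)$ in $(x,y)$ are regular functions on $W^\circ$. On $M^\circ$ we use local coordinates $(x_0,x_1,s)$, where $s$ is an affine parameter on the $y$-line, so that $\Gamma=\{x_0=x_1=0\}$.

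\begin{lem}\label{lem:smooth}
Let $A(y)$ and $B(y)$ be binary forms such that $AB$ has simple zeros, and let $a,b\ge2$. Then the divisor $x_0^aA(s)+x_1^bB(s)=0$ is smooth away from $\Gamma$.
\end{lem}

\begin{proof}
Consider a singular point with $x_0\neq0$. The derivative in $x_0$ gives $A=0$, so $B\neq0$, and the derivative in $x_1$ gives $x_1=0$. The derivative in $s$ is then $x_0^aA'\neq0$, a contradiction. The case $x_1\ne0$ is symmetric.
\end{proof}

\subsection{Surfaces}

\begin{prop}\label{prop:surfaces}
There exist Fourier--Mukai partners $X$ and $Y$ of dimension $2$ such that $X$ is an RHM and $Y$ is not.
\end{prop}

\begin{proof}
Choose $A$ and $B$ as in Lemma \ref{lem:smooth}, of degrees $2$ and $3$. The surface
$$Z^\circ=\{x_0^2A(y)+x_1^3B(y)=0\}\subset W^\circ$$
is integral, and is smooth away from $o$ by the Lemma. Let $Z$ be obtained from its closure in $W$ by resolving the singularities at infinity. Proposition \ref{prop:flop} applies to $Z\to W$. The resulting surfaces $X$ and $Y$ are integral, since over $W^\circ$ they are hypersurfaces which agree with $Z^\circ$ outside a curve. They are smooth away from $\Gamma$ and $\Gamma'$.

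After absorbing units into $x_0$ and $x_1$, each germ of $X$ along $\Gamma$ is one of the following surfaces in the coordinates $(x_0,x_1,s)$:
$$x_0^2=x_1^3,\qquad sx_0^2=x_1^3,\qquad x_0^2=sx_1^3.$$
These are the images of the finite maps which send $(\sigma,\tau)\in\C^2$ to
$$(\tau^3,\tau^2,\sigma),\qquad(\tau^3,\sigma\tau^2,\sigma^3),\qquad(\sigma\tau^3,\tau^2,\sigma^2).$$
The fibers of these maps are the orbits of the scalar action of $\mu_1$, $\mu_3$ and $\mu_2$, respectively. Hence each germ is homeomorphic to a finite quotient of $\C^2$, and $X$ is an RHM.

In the chart $x_0=1$ of $M'^\circ$, the surface $Y$ is given by $A(y)+x_1^3B(y)=0$. As $A$ is a nondegenerate quadratic form, $Y$ has two local branches along $\Gamma'$, and so it is not an RHM.
\end{proof}

\subsection{Normal threefolds}

\begin{prop}\label{prop:threefolds}
There exist normal Fourier--Mukai partners $X$ and $Y$ of dimension $3$ such that $X$ is an RHM and $\Sigma_Y$ is a curve.
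\end{prop}

\begin{proof}
Choose $A$ and $B$ as in Lemma \ref{lem:smooth}, of degrees $4$ and $5$, and consider the function
$$F=x_1\big(x_0^3A(y)+x_1^4B(y)\big)$$
on $W^\circ$. Away from $o$, the two factors define smooth divisors. They meet where $x_1=A=0$ and $x_0\ne0$, and they do so transversally. By \cite{Szabo}, there is a projective birational map $\widetilde W\to W$, which is an isomorphism over $W^\circ$, such that $\widetilde W\sm\{o\}$ is smooth and the divisor of $F$ has simple normal crossing support on it.

Let $Z$ be the normalization of $\widetilde W$ in the field $\C(W)(\sqrt F)$. It has quotient singularities away from the point over $o$. Over $W^\circ$ it is the flat double cover $v^2=F$; indeed, this cover is Cohen--Macaulay, and it is regular in codimension one because $F$ is reduced. Thus Proposition \ref{prop:flop} applies to $Z\to W$. Over $W^\circ$, the resulting $X$ and $Y$ are the double covers of $M^\circ$ and $M'^\circ$ branched along the reduced divisors $F=0$. In particular they are normal varieties.

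At each point of $\Gamma$, the function $F$ has degree $15$ if we give $x_0$ and $x_1$ the weights $4$ and $3$, and the parameter along $\Gamma$ the weight $0$. By Lemma \ref{lem:odd}, $X$ is an RHM.

In the chart $x_0=1$ of $M'^\circ$, the threefold $Y$ is given by
$$v^2=x_1A(y)+x_1^5B(y).$$
Near a general point of $\Gamma'$, it is homeomorphic to the product of a disc with a slice $x_1=\mathrm{const}\ne0$. This slice is a double plane branched along an ordinary quadruple point. It is resolved by blowing up that point, and the exceptional curve is a double cover of $\PP^1$ branched at four points. This curve is elliptic, so the link of the slice has $b_1=2$. We conclude that $\Sigma_Y=\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, negative half]
Part (iii) is Theorem \ref{thm:quadrics}. For (ii), we use Proposition \ref{prop:threefolds} when $n=3$ and Theorem \ref{thm:A} when $n\ge4$. For (i), we use in addition Proposition \ref{prop:surfaces}.
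\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $X$ and $Y$ be as in Theorem \ref{thm:A}. Since $X$ has quotient singularities, it is locally analytically $\Q$-factorial, and it is pre-$k$-rational for all $k$; see \cite{SVV}. The variety $Y$ is not an RHM, so it does not have quotient singularities. It has a germ $\{\xi_1\xi_2=\eta_1\eta_2\}\times\C^{n-3}$, on which the divisors $\{\xi_1=\eta_1=0\}$ and $\{\xi_2=\eta_2=0\}$ meet in codimension $3$, and hence are not $\Q$-Cartier. Moreover $\Sigma_Y$ has codimension $3$, so $Y$ does not satisfy $D_1$ by Theorem \ref{thm:PP}. It is therefore not pre-$k$-rational for any $k\ge1$.

Finally, let $X$ and $Y$ be as in Proposition \ref{prop:threefolds}. Then $X$ satisfies $D_k$ for all $k$. As $\Sigma_Y$ has codimension $2$, Theorem \ref{thm:PP} shows that $Y$ does not satisfy $D_0$.
\end{proof}

\end{document}
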